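# Second-Order Unbiased Estimation of the Mean Squared Prediction Error of the EBLUP in General Linear Mixed Models Without Normality

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the mean squared prediction error (MSPE) of the empirical best linear unbiased predictor (EBLUP) in a general variance components model. The factors may be nested or crossed, the data may be unbalanced, and the random effects and errors need only eight moments. We obtain a second-order approximation to the MSPE, with an error bound that is uniform over designs, and draw three conclusions. First, if the variance components are estimated by quadratic forms that weight all squared effects of a component equally, every skewness and kurtosis term cancels from the bias of the normality-based Prasad–Rao formula. That formula is then second-order unbiased without estimating any higher moment. Such quadratic forms exist in unbalanced nested error models and in complete and sparse two-way layouts. Second, for restricted maximum likelihood we give an explicit correction that is second-order unbiased under a simple rank condition. Third, some condition on the design is unavoidable: we exhibit a model in which no estimator of the MSPE is second-order unbiased for all distributions.

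*Some key words:* Crossed random effects; Kurtosis; Nested error regression; Small area estimation; Variance components.

## 1. Introduction

Battese, Harter and Fuller (1988) predicted county crop areas from survey and satellite data using a nested error regression model. That model, and its relatives with several nested or crossed factors, have the form
$$y=X\beta+Z_1u_1+\cdots+Z_su_s, \tag{1}$$
where the vectors $u_j$ contain random effects or errors with unknown variances. A small area mean is a linear combination of fixed and random effects. It is commonly predicted by the empirical best linear unbiased predictor (EBLUP), which is reported together with an estimate of its mean squared prediction error (MSPE).

Substituting estimated variances into the MSPE of the best linear unbiased predictor (BLUP) leaves a bias of order $m^{-1}$, where $m$ is the number of areas. An estimator with bias $o(m^{-1})$ is called second-order unbiased, or nearly unbiased. Under normality, Prasad and Rao (1990) found such an estimator for moment estimators of the variances, and Datta and Lahiri (2000) treated likelihood methods. Das, Jiang and Rao (2004) covered model (1) in general, including restricted maximum likelihood (REML). These derivations use the fact that, under normality, the error of the BLUP is uncorrelated with the difference between the EBLUP and the BLUP (Kackar and Harville, 1984).

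Without normality this cross-product term is of order $m^{-1}$ and must be retained. For the Fay–Herriot model with normal sampling errors, Lahiri and Rao (1995) showed that the kurtosis of the random effects nevertheless cancels from the bias of the Prasad–Rao estimator. Chen, Lahiri and Rao (2025) showed that the kurtosis of the sampling errors does not cancel, and gave a correction that treats it as known. As in those two papers, we evaluate the cross-product term through fourth cumulants.

For nested error models, Hall and Maiti (2006) used a double bootstrap based on estimated fourth moments, and Sugasawa and Kubokawa (2017) gave an analytical estimator that also involves kurtosis. All four papers rely on independent areas. For more general non-normal models, Kubokawa et al. (2021) and Lyu, Sisson and Welsh (2024) studied the parameter estimators. Rao and Rao (2026) review the field. To our knowledge, no nearly unbiased MSPE estimator is available for model (1) without normality, even for two crossed factors. Does one always exist? When it does, must the higher moments be estimated? We show that the answer to both questions is no, and we construct estimators for broad classes of designs.

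Section 2 describes the model and the variance estimators. Section 3 gives the approximation to the MSPE. Section 4 gives two nearly unbiased estimators and the impossibility result. Section 5 verifies the design conditions for nested and crossed models, and Section 6 discusses the scope of the results. Complete proofs are in the Appendix.

## 2. A semi-parametric linear mixed model and EBLUP

In (1), let $u_j$ have length $m_j$, and put $m=\min_jm_j$, $u=(u_1',\ldots,u_s')'$ and $Z=(Z_1,\ldots,Z_s)$. We assume that $X$ has full column rank or is absent, and that $Z$ has full row rank, as it does when $Z_s=I$.

The entries of $u$, which include the errors, are called effects. They are independent. Those in $u_j$ have mean zero, variance $\psi_j$, skewness $\gamma_j$ and kurtosis $\kappa_j$, the last two being the third and fourth cumulants after standardization. All these parameters are unknown. We use the following regularity conditions.

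**(r.1)** $E(u_{ja}^8)\le B\psi_j^4$ for every entry $u_{ja}$ of $u_j$.

**(r.2)** There is a known box $T=\prod_j[t_j^-,t_j^+]$ with $0<2t_j^-\le\psi_j\le t_j^+/2$.

Put $\Lambda=\max_jt_j^+/\min_jt_j^-$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $s$, $B$ and $\Lambda$. In particular, they do not depend on the design, the sample size or the quantity predicted. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the spectral norm, and $\circ$ for the entrywise product.

Let $1_j$ be the indicator vector of the positions of $u_j$ in $u$, and let $E_j=\operatorname{diag}(1_j)$. For $t\in T$ define
$$D=\sum_jt_jE_j,\qquad V=ZDZ',\qquad P=V^{-1}-V^{-1}X(X'V^{-1}X)^{-1}X'V^{-1}.$$
Then $\Pi=D^{1/2}Z'PZD^{1/2}$ is the orthogonal projection onto $\{D^{1/2}Z'c:X'c=0\}$.

We wish to predict $\mu=\lambda'\beta+\nu'u$. Let $k=k(t)$ be the shortest vector of the form $D^{1/2}(Z'c-\nu)$ with $X'c=\lambda$. The BLUP is $\hat\mu(t)=c'y$ for the minimizing $c$. When $\psi=t$, its MSPE is $g(t)=|k(t)|^2$, usually written $g_1+g_2$. Minimality gives $\Pi k=0$.

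To estimate $\psi$, take symmetric matrices $A_j^0$ with $A_j^0X=0$ and $\operatorname{tr}(A_j^0Z_iZ_i')=1\{i=j\}$, so that $y'A_j^0y$ is unbiased for $\psi_j$. Take also a linear space $\mathcal N$ of symmetric matrices $A$ with $AX=0$ and $\operatorname{tr}(AZ_iZ_i')=0$ for all $i$. Let $A_j(t)$ minimize $\operatorname{tr}\{(AV)^2\}$ over $A\in A_j^0+\mathcal N$. Our estimator $\hat\psi$ is any measurable solution of
$$\hat\psi_j=\text{the point of }[t_j^-,t_j^+]\text{ nearest to }y'A_j(\hat\psi)y,\qquad j=1,\ldots,s. \tag{2}$$
A solution exists by Brouwer's theorem. The EBLUP is $\hat\mu(\hat\psi)$, and $MSPE=E\{\hat\mu(\hat\psi)-\mu\}^2$.

The choice $\mathcal N=\{0\}$ gives ordinary quadratic estimators, such as Henderson's. The largest possible $\mathcal N$ gives
$$A_j(t)=\sum_i(J^{-1})_{ji}PZ_iZ_i'P,\qquad J_{ij}=\operatorname{tr}(PZ_iZ_i'PZ_jZ_j'). \tag{3}$$
In this case (2) is the system of REML equations, truncated to $T$; see Searle, Casella and McCulloch (1992).

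Define
$$Q_j=t_j^{-1}D^{1/2}Z'A_jZD^{1/2},\qquad Q_{j,i}=t_it_j^{-1}D^{1/2}Z'\frac{\partial A_j}{\partial t_i}ZD^{1/2},$$
and let $q_j$ and $q_{j,i}$ be the diagonals of these matrices, written as vectors. At $t=\psi$, put
$$\rho^2=\sum_j|Q_j|^2,\qquad \eta=\max_{i,j}\{\|Q_j\|,\|Q_{j,i}\|\}.$$
To first order, $2\rho^2$ is the sum of the normality-based variances of the ratios $\hat\psi_j/\psi_j$. We assume $\rho\le1$. In standard designs both $\rho^2$ and $\eta$ are $O(m^{-1})$.

## 3. Approximation to MSPE

Put
$$l_j=\Pi E_jk,\qquad l_{ij}=\Pi E_il_j,\qquad H_{ij}=l_i'l_j,\qquad \Gamma=\sum_j\gamma_jE_j,\qquad K=\sum_j\kappa_jE_j.$$
For vectors $f,\tilde f,x,z$, write
$$[f,\tilde f;x,z]=(f'\Gamma x)(\tilde f'\Gamma z)+(f'\Gamma z)(\tilde f'\Gamma x).$$
We need four functions of $(t,\gamma,\kappa)$:
$$
\begin{aligned}
g_3&=2\sum_{i,j}H_{ij}\operatorname{tr}(Q_iQ_j),\\
g_4&=\sum_{i,j}H_{ij}\,q_i'Kq_j-2\sum_jq_j'K(k\circ l_j),\\
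g_5&=\sum_{i,j}\big\{[q_i,q_j;l_i,l_j]+2[q_i,q_j;k,l_{ij}]-2[q_i,q_{j,i};k,l_j]\big\},\\
g_6&=\sum_{i,j}H_{ij}\,q_i'Kq_j-\sum_{i,j}(k'E_jk)\,q_{j,i}'Kq_i .
\end{aligned}
$$
Functions written without arguments are evaluated at the true parameters. The term $g_3$ is the usual Prasad–Rao term. The other three vanish under normality.

**Result 1.** *Under (r.1) and (r.2), for every design and every $\mu$,*
$$
\begin{aligned}
&(i)\quad MSPE=g+g_3+g_4+g_5+O\{g(\rho\eta+\rho^3)\},\\
&(ii)\quad E\,g(\hat\psi)=g-g_3-g_6+O(g\rho^3),\qquad E\,g_3(\hat\psi)=g_3+O(g\rho^3).
\end{aligned}
$$
*For REML, $\eta=O(\rho^2)$ in every design, so the remainder in (i) is $O(g\rho^3)$.*

The normality-based estimator is
$$mspe^N=g(\hat\psi)+2g_3(\hat\psi). \tag{4}$$
With $\omega=g_4+g_5+g_6$, Result 1 gives its bias:
$$E(mspe^N)-MSPE=-\omega+O\{g(\rho\eta+\rho^3)\}. \tag{5}$$
We can therefore either choose the variance estimator so that $\omega=0$, or estimate $\omega$.

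## 4. Nearly unbiased estimators of MSPE

We call the variance estimator *equal-diagonal* if
$$\operatorname{diag}\{Z'A_j(t)Z\}=1_j/m_j\qquad\text{for all }j\text{ and }t. \tag{6}$$
As a quadratic form in $u$, the estimator of $\psi_j$ then gives weight $1/m_j$ to the square of each entry of $u_j$, and weight zero to every other square.

Constant diagonals appear in the work of Hsu (1938) and Atiqullah (1962) on residual variances. Forms satisfying (6) are also unbiased for average variances under heteroscedasticity, as are the estimators of C. R. Rao (1970) and Kline, Saggio and Sølvsten (2020). We use them for a different purpose, and introduce two further conditions.

**(r.3)** For each $j$, the sum of the columns of $Z_j$ lies in the column space of $X$.

**(r.4)** The smallest eigenvalue of $\Pi\circ\Pi$ is at least $c_0>0$ for all $t\in T$.

Condition (r.3) holds in any classification model with an intercept. Condition (r.4) is a uniform version of C. R. Rao's (1970) condition for estimating individual variances, applied here to all the effects. Under (r.4), the equal-diagonal forms with the smallest normality-based variance are
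$$A_j(t)=PZ\operatorname{diag}(w_j)Z'P,\qquad \{(Z'PZ)\circ(Z'PZ)\}\,w_j=1_j/m_j. \tag{7}$$
They correspond to $\mathcal N=\{A:AX=0,\ \operatorname{diag}(Z'AZ)=0\}$.

**Result 2.** *Assume (r.1)–(r.3).*

*(i) For any equal-diagonal estimator, $\omega=0$ for all $\gamma$ and $\kappa$. Hence the bias of $mspe^N$ is $O\{g(\rho\eta+\rho^3)\}$.*

*(ii) If (r.4) also holds and (7) is used, then*
$$E(mspe^N)-MSPE=O(g\,m^{-1-\epsilon}),$$
*where $\epsilon>0$ depends only on $c_0$, and the implied constant may also depend on $c_0$.*

The MSPE itself still depends on the kurtoses, since $g_4=-\sum_j\kappa_jH_{jj}/m_j$ in this case. The expectation of $g(\hat\psi)$ depends on them by exactly the same amount. Thus (4), which is positive whenever $g>0$, needs no adjustment for the non-normality of either the random effects or the errors.

For REML we estimate $\omega$. Fix $t^0\in T$, let $\Pi(t^0)=(\pi_{ab})$, and form the standardized residuals $r=D(t^0)^{1/2}Z'P(t^0)y$. For $d=2,3,4$, let $G_d$ be the matrix with $s$ rows whose $(j,a)$ entry is $\sum_b(1_j)_b\,\pi_{ab}^d$. Put
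$$\tau^2=\operatorname{tr}(G_3G_3')^{-1}+\operatorname{tr}(G_4G_4')^{-1},$$
with $\tau=\infty$ if either matrix is singular. Let $w^{(d)}_{aj}$ be the $(a,j)$ entry of $G_d'(G_dG_d')^{-1}$. Using (3), estimate the variance of $r_a$ by $\hat v_a=\sum_j(G_2)_{ja}\,y'A_j(t^0)y/t_j^0$, and set
$$\hat\gamma_j=\Big(\frac{t_j^0}{\hat\psi_j}\Big)^{3/2}\sum_aw^{(3)}_{aj}r_a^3,\qquad 
\hat\kappa_j=\Big(\frac{t_j^0}{\hat\psi_j}\Big)^{2}\sum_aw^{(4)}_{aj}\big(r_a^4-6\hat v_ar_a^2+3\hat v_a^2\big).$$
The corrected estimator is
$$mspe^{R}=g(\hat\psi)+2g_3(\hat\psi)+\omega(\hat\psi,\hat\gamma,\hat\kappa). \tag{8}$$

**Result 3.** *Assume (r.1) and (r.2), and let $\hat\psi$ be the REML estimator. For every design with $\tau\le1$,*
$$E(mspe^R)-MSPE=O\{g\rho^2(\rho+\tau)\}.$$
*Under (r.4), $\rho$ and $\tau$ are $O(m^{-1/2})$, with constants that also depend on $c_0$. The bias is then $O(g\,m^{-3/2})$.*

Under normality, consistent estimation of the variances is enough for a nearly unbiased estimator: Result 1 gives a bias of $O(g\rho^3)$ for REML. The next result shows that this is false without normality. Consider the model
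$$y_i=v_i+v_i^*+e_i\quad(1\le i\le n),\qquad y_i=2^{1/4}v_i+e_i\quad(n<i\le2n), \tag{9}$$
where the $v_i$ and $v_i^*$ form one component and the $e_i$ form the other. Let $\mu=e_1$ and use REML. Here $\rho^2$ is of order $n^{-1}$, but $G_4$ has rank one.

**Result 4.** *There are two specifications of the distributions in (9), not depending on $n$, with the following properties. Both are symmetric, have $\psi=(1,1)$ and satisfy (r.1). They give the same distribution of $y$ for every $n$. Their MSPEs differ by $c/n+O(n^{-3/2})$ with $c\ne0$. Consequently, no function of the data has bias $o(n^{-1})$ for the MSPE under both.*

## 5. Nested and crossed designs

We verify (r.4) for two models that contain an intercept, so that (r.3) holds.

**(a)** The nested error model $y_{ij}=x_{ij}'\beta+v_i+e_{ij}$, with arbitrary area sample sizes $n_i\ge2$.

**(b)** The crossed model $y_{ij}=x_{ij}'\beta+v_i+\tilde v_j+e_{ij}$, with one observation in each observed cell and at least two observed cells in every row and column. Either the layout is complete, or each row has at most $n_0$ observed cells.

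Let $\Pi_*=D^{1/2}Z'V^{-1}ZD^{1/2}$, and let $h$ be the largest diagonal entry of $\Pi_*-\Pi$ over $t\in T$. This leverage is the largest share that one effect can contribute to the variance of a generalized least squares estimator of a linear function of $\beta$.

**Result 5.** *In (a) and (b) there is a constant $c_1>0$, depending only on $\Lambda$ and $n_0$, such that (r.4) holds with $c_0=c_1/2$ whenever $h\le c_1/4$.*

*Moreover, $h\to0$ as the number $N$ of observations increases if the area, row and column sample sizes are bounded, $X$ has a fixed number of columns with bounded entries, and the smallest eigenvalue of $X'X/N$ is bounded away from zero.*

For a complete layout with only an intercept, the generalized least squares estimator is the grand mean, so $h\le1/m$. Results 2 and 3 therefore apply to unbalanced nested error regression, to complete two-way layouts, and to sparse two-way layouts with covariates.

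In (a) with only an intercept, a classical estimator is already equal-diagonal. Let there be $m$ areas with sample means $\bar y_i$ and sample variances $s_i^2$, and let $\bar y=m^{-1}\sum_i\bar y_i$. Before truncation, take
$$\hat\psi_v=\frac1{m-1}\sum_i(\bar y_i-\bar y)^2-\frac1m\sum_i\frac{s_i^2}{n_i},\qquad \hat\psi_e=\frac1N\sum_in_is_i^2 .$$
The coefficient of $e_{ij}^2$ in $s_i^2$ is $1/n_i$, and (6) follows. Both $\rho^2$ and $\eta$ are $O(m^{-1})$. With these estimators, the Prasad–Rao formula has bias $O(g\,m^{-3/2})$ for all distributions satisfying (r.1), however unequal the $n_i\ge2$ may be.

## 6. Discussion

Result 2 explains when robustness of the type found by Lahiri and Rao (1995) can be expected. In the Fay–Herriot model with a common mean, the Prasad–Rao variance estimator weights the squared random effects equally, and their kurtosis cancels. It also puts weight on the squared sampling errors, whose known variances are simply subtracted, and their kurtosis remains (Chen et al., 2025). When all the variances are estimated from the data, (6) can be imposed on every component at once.

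The equal-diagonal estimator is generally less efficient than REML under normality. Under (r.4), this changes the MSPE of the predictor only by $O(g/m)$. Estimator (8) retains REML at the cost of estimating the skewnesses and kurtoses.

Our results have some limitations. The constants depend on $\Lambda$, so variance components approaching zero are not covered. We do not claim that $\tau\to0$ is necessary in every design; Result 4 shows only that it cannot be dropped. For the nested error model, Hall and Maiti (2006) obtain a smaller remainder, $O(m^{-2})$, using estimated fourth moments. We have not studied finite-sample performance by simulation.

## Appendix

Throughout, $D$, $\Pi$, $k$ and $Q_j$ without arguments are evaluated at $\psi$. Put $\xi=D^{-1/2}u$. Write $t_j=\psi_j(1+\delta_j)$ and $\Delta=\sum_j\delta_jE_j$. As $t$ ranges over $T$, $\delta$ ranges over a box $\mathcal B\supset[-1/2,1]^s$ on which $\Lambda^{-1}\le1+\delta_j\le\Lambda$. Derivatives are with respect to $\delta$.

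### *Moments of linear and quadratic forms*

For a symmetric matrix $Q$ with diagonal $q$, let $F=\xi'Q\xi-\operatorname{tr}Q$. Define $\tilde F$ from $\tilde Q$ in the same way. Whittle's (1960) inequalities and (r.1) give
$$E(x'\xi)^8\le C|x|^8,\qquad EF^4\le C|Q|^4. \tag{A.1}$$
Direct expansion gives
$$E(F\tilde F)=2\operatorname{tr}(Q\tilde Q)+q'K\tilde q,\qquad E\{F\,(x'\xi)(z'\xi)\}=2x'Qz+q'K(x\circ z). \tag{A.2}$$

**Lemma 1.** *If $Q$ and $\tilde Q$ have Frobenius norm $O(\rho)$ and spectral norm at most $\eta$, and $\eta=O(\rho)$, then*
$$E\{F\tilde F\,(x'\xi)(z'\xi)\}=(x'z)\,E(F\tilde F)+[q,\tilde q;x,z]+O(\rho\eta|x||z|).$$

*Proof.* The left side minus $(x'z)E(F\tilde F)$ is the joint cumulant of $F$, $\tilde F$ and $(x'\xi)(z'\xi)$. By the formula of Leonov and Shiryaev (1959), it is a sum over the partitions of three pairs of indices that connect the three pairs. By independence, the indices within a block are equal. Each block contributes a bounded cumulant, and blocks of size one contribute zero. Up to interchanging $Q$ with $\tilde Q$ and $x$ with $z$, the terms are as follows.

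- Block sizes $(2,2,2)$ give $x'Q\tilde Qz$.
- One block of size six gives $\sum_ac_aq_a\tilde q_ax_az_a$ with bounded $c_a$.
- Sizes $(4,2)$ give $\sum_aK_{aa}(Q\tilde Q)_{aa}x_az_a$ and $\sum_aK_{aa}(Qx)_a\tilde q_az_a$.
- Sizes $(3,3)$, with every pair split, give $x'\Gamma(Q\circ\tilde Q)\Gamma z$.
- Sizes $(3,3)$, with only the pair of $\tilde Q$ split, give $q'\Gamma\tilde Q\Gamma(x\circ z)$.
- Sizes $(3,3)$, with only the pair $(x,z)$ split, give exactly $[q,\tilde q;x,z]$.

The first four types are $O(\eta^2|x||z|)$, since $\|Q\circ\tilde Q\|\le\|Q\|\|\tilde Q\|$. The fifth is $O(\rho\eta|x||z|)$. ∎

### *Bounds that are uniform over designs*

Let $\mathcal L$ be the range of $\Pi$, and put
$$R_\delta=D^{1/2}Z'P(t)ZD^{1/2}=(I+\Pi\Delta\Pi)^{-1}\Pi,\qquad Q_j^\delta=\psi_j^{-1}D^{1/2}Z'A_j(t)ZD^{1/2}.$$
The prediction error is $\hat\mu(t)-\mu=k_\delta'\xi$, where $k_\delta$ minimizes $x'(I+\Delta)x$ over $k+\mathcal L$. Hence $k_\delta=k-R_\delta\Delta k$ and $g(t)=k'(I+\Delta)k-k'\Delta R_\delta\Delta k$. Expanding $R_\delta$ gives
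$$k_\delta=k-\sum_j\delta_jl_j+\sum_{i,j}\delta_i\delta_jl_{ij}+\cdots,\qquad g(t)=g+\sum_j\delta_jk'E_jk-\delta'H\delta+\cdots. \tag{A.3}$$

Similarly, $Q_j^\delta$ minimizes $\operatorname{tr}\{Q(I+\Delta)Q(I+\Delta)\}$ over $Q_j+\mathcal N^*$, where $\mathcal N^*=D^{1/2}Z'\mathcal NZD^{1/2}$. In particular, every $Q_i$ is orthogonal to $\mathcal N^*$. Since $Q_{j,i}=\partial_iQ_j^\delta|_{\delta=0}$ lies in $\mathcal N^*$, and since $A_jX=0$, we have
$$\operatorname{tr}(Q_{j,i}Q_i)=0,\qquad Q_jk=0. \tag{A.4}$$

Both minimizations have the same structure. We minimize $\langle x,\mathcal K_\delta x\rangle$ over $x_0+\mathcal S$, where $x_0\perp\mathcal S$. The operator $\mathcal K_\delta$ is a polynomial in $\delta$ with bounded coefficients, and its eigenvalues are at least $\Lambda^{-2}$. If $\mathcal P$ projects onto $\mathcal S$, the minimizer is $x_0-(\mathcal P\mathcal K_\delta\mathcal P)^{-1}\mathcal P\mathcal K_\delta x_0$, with the inverse taken on $\mathcal S$. Differentiating this expression gives, on $\mathcal B$ and for every multi-index $\alpha$ of order at most $s+3$,
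$$\|\partial^\alpha R_\delta\|\le C,\qquad|\partial^\alpha k_\delta|\le Cg^{1/2},\qquad|\partial^\alpha Q_j^\delta|\le C\rho. \tag{A.5}$$
In particular, $\eta=O(\rho)$.

With $M=(I+\Delta)^{1/2}$, the quantities of Section 2 at a general $t$ are
$$k(t)=Mk_\delta,\quad\Pi(t)=MR_\delta M,\quad Q_j(t)=\frac{MQ_j^\delta M}{1+\delta_j},\quad Q_{j,i}(t)=\frac{1+\delta_i}{1+\delta_j}\,M(\partial_iQ_j^\delta)M. \tag{A.6}$$
By (A.5), $g_3(t)$ and its first derivatives are $O(g\rho^2)$ on $\mathcal B$.

For REML, (3) and the identity $(J^{-1})_{ij}=\operatorname{tr}(A_iVA_jV)$ give
$$Q_j^\delta=\sum_i\operatorname{tr}\{Q_j^\delta(I+\Delta)Q_i^\delta(I+\Delta)\}\,R_\delta E_iR_\delta .$$
By (A.5), these traces and their first derivatives are $O(\rho^2)$. Hence, for REML,
$$\|Q_j^\delta\|+\|\partial_iQ_j^\delta\|\le C\rho^2\quad\text{on }\mathcal B. \tag{A.7}$$

### *Proof of Result 1*

The last assertion follows from (A.7). Let $F_j(\delta)=\xi'Q_j^\delta\xi-1$, which has mean zero for every $\delta$. Put
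$$S=\max_{|\alpha|\le3}\sup_{\mathcal B}|\partial^\alpha k_\delta'\xi|,\qquad W=\max_{j,\,|\alpha|\le2}\sup_{\mathcal B}|\partial^\alpha F_j(\delta)|.$$
Applying the fundamental theorem of calculus in each coordinate gives, for smooth $f$,
$$\sup_{\mathcal B}|f|\le C\sum_{\alpha\in\{0,1\}^s}\int_{\mathcal B}|\partial^\alpha f|.$$
Minkowski's inequality, (A.1) and (A.5) then yield $ES^8\le Cg^4$ and $EW^4\le C\rho^4$. By Hölder's inequality,
$$E(S^2W^3)\le Cg\rho^3. \tag{A.8}$$

Write $F_j=F_j(0)$, $F_{j,i}=\partial_iF_j(0)$ and $\hat\delta_j=\hat\psi_j/\psi_j-1$. Truncation moves an estimate towards $\psi_j$, so $|\hat\delta_j|\le W$. If $W\le1/2$, no truncation occurs in (2), and $\hat\delta_j=F_j(\hat\delta)$. Taylor's theorem then gives
$$\hat\delta_j=F_j+O(W^2),\qquad\hat\delta_j=F_j+\sum_iF_{j,i}F_i+O(W^3). \tag{A.9}$$
If $W>1/2$, both statements hold trivially.

Expand $(k_\delta'\xi)^2$ to second order on $\mathcal B$, using (A.3). Its third derivatives are $O(S^2)$. Substituting (A.9), we obtain
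$$
\begin{aligned}
\{\hat\mu(\hat\psi)-\mu\}^2={}&(k'\xi)^2-2\sum_jF_j(k'\xi)(l_j'\xi)-2\sum_{i,j}F_iF_{j,i}(k'\xi)(l_j'\xi)\\
&+\sum_{i,j}F_iF_j(l_i'\xi)(l_j'\xi)+2\sum_{i,j}F_iF_j(k'\xi)(l_{ij}'\xi)+O(S^2W^3).
\end{aligned}
$$
The first term has mean $g$. By (A.2) and (A.4), the second has mean $-2\sum_jq_j'K(k\circ l_j)$. Apply Lemma 1 to the other three sums, noting that $k'l_j=k'l_{ij}=0$. Together they have mean
$$\sum_{i,j}H_{ij}\{2\operatorname{tr}(Q_iQ_j)+q_i'Kq_j\}+g_5+O(g\rho\eta).$$
With (A.8), this proves (i).

For (ii), the third derivatives of $g(t)$ are $O(g)$. So (A.3) and (A.9) give
$$E\,g(\hat\psi)=g+\sum_{i,j}(k'E_jk)E(F_{j,i}F_i)-\sum_{i,j}H_{ij}E(F_iF_j)+O(g\rho^3).$$
By (A.2) and (A.4), the right side is $g-g_3-g_6+O(g\rho^3)$. Finally, $|g_3(\hat\psi)-g_3|\le Cg\rho^2W$, and $EW\le C\rho$. ∎

### *Proof of Result 2*

Under (6), $q_j=1_j/m_j$ and $q_{j,i}=0$. Therefore
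$$q_i'Kq_j=1\{i=j\}\frac{\kappa_j}{m_j},\qquad q_j'K(k\circ l_j)=\frac{\kappa_j}{m_j}\,k'E_j\Pi E_jk=\frac{\kappa_jH_{jj}}{m_j}.$$
It follows that $g_6=\sum_j\kappa_jH_{jj}/m_j=-g_4$.

By (r.3), $\Pi1_j=0$, so $q_j'\Gamma x=0$ for every $x\in\mathcal L$. Every product in $g_5$ contains such a factor or a factor involving $q_{j,i}$. Hence $g_5=0$, and (i) follows from (5).

For (ii) we use a standard consequence of interpolation.

**Lemma 2.** *Let a symmetric matrix $G$ have eigenvalues in $[c,c']$, with $c>0$, and absolute row sums at most $c'$. For some $p\in(2,\infty)$ depending only on $c/c'$, the norm of $G^{-1}$ on $\ell^p$ is bounded in terms of $c$ and $c'$.*

*Proof.* The matrix $I-G/c'$ has norm at most $1-c/c'$ on $\ell^2$ and at most $2$ on $\ell^\infty$. By the Riesz–Thorin theorem, its norm on $\ell^p$ is at most $(1-c/c')^{2/p}2^{1-2/p}$. This is less than one for $p$ close to $2$, so the Neumann series converges. ∎

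For the forms (7),
$$Q_j^\delta=R_\delta\operatorname{diag}(w^\delta)R_\delta,\qquad (R_\delta\circ R_\delta)w^\delta=1_j/m_j.$$
These are the minimizers required in Section 2. Indeed, any $Q\in\mathcal N^*$ has zero diagonal and satisfies $Q=\Pi Q\Pi$, while $R_\delta(I+\Delta)\Pi=\Pi$. Thus
$$\operatorname{tr}\{Q_j^\delta(I+\Delta)Q(I+\Delta)\}=\operatorname{tr}\{\operatorname{diag}(w^\delta)Q\}=0.$$

Let $G=\Pi\circ\Pi$. Its row sums are $\Pi_{aa}\le1$, and its eigenvalues lie in $[c_0,1]$. Hence
$$|Q_j|^2=m_j^{-2}\,1_j'G^{-1}1_j\le(c_0m_j)^{-1}. \tag{A.10}$$
By Lemma 2, $w^0=G^{-1}1_j/m_j$ has $\ell^p$ norm $O(m_j^{1/p-1})$. At $\delta=0$,
$$\partial_iw^\delta=2G^{-1}\{\Pi\circ(\Pi E_i\Pi)\}w^0 .$$
The matrix in braces is symmetric, and its absolute row sums are at most one by the Cauchy–Schwarz inequality. It is therefore a contraction on $\ell^p$, and $\partial_iw^\delta$ satisfies the same bound as $w^0$.

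The $\ell^p$ norm dominates the largest entry, so $\eta=O(m^{1/p-1})$. Part (i) and (A.10) now give (ii), with $\epsilon=1/2-1/p$. ∎

### *Proof of Result 3*

Put $\zeta=D(t^0)^{-1/2}u$ and $\Pi_0=\Pi(t^0)$, so that $r=\Pi_0\zeta$. We first show that, for any vector $w$ and any $d\le4$,
$$\operatorname{var}\Big(\sum_aw_ar_a^d\Big)\le C|w|^2. \tag{A.11}$$

Let $r_a^{(b)}=r_a-\pi_{ab}\zeta_b$, which is independent of $\zeta_b$. The Efron–Stein inequality (Boucheron, Lugosi and Massart, 2013, Theorem 3.1) bounds the variance by the sum over $b$ of the mean squared change caused by setting $\zeta_b$ to zero. By the binomial theorem and independence, this sum is at most
$$C\sum_{f=1}^d\sum_bE\Big\{\sum_aw_a\pi_{ab}^f\,(r_a^{(b)})^{d-f}\Big\}^2 .$$
For $f\ge2$, the inner sum has the form $\sum_aw_a\pi_{ab}^2Y_{ab}$ with $EY_{ab}^2\le C$. For $f=1$, it is a sum of that form plus $\sum_a\pi_{ab}w_ar_a^{d-1}$.

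The row and column sums of $(\pi_{ab}^2)$ are at most one, and $\|\Pi_0\|\le1$. Hence
$$\sum_bE\Big(\sum_aw_a\pi_{ab}^2Y_{ab}\Big)^2\le C|w|^2,\qquad \sum_bE\Big(\sum_a\pi_{ab}w_ar_a^{d-1}\Big)^2\le\sum_aw_a^2Er_a^{2d-2}\le C|w|^2 .$$
This proves (A.11).

Let $c_{dj}$ be the $d$th cumulant of the entries of $\zeta$ in component $j$, and let $v_a=\operatorname{var}(r_a)$. The $d$th cumulant of $r_a$ is $\sum_jc_{dj}(G_d)_{ja}$. Thus
$$\sum_aw_{aj}^{(3)}r_a^3\qquad\text{and}\qquad\sum_aw_{aj}^{(4)}(r_a^4-6v_ar_a^2+3v_a^2)$$
are unbiased for $c_{3j}$ and $c_{4j}$. Their weight vectors have norm at most $\tau$, so their variances are $O(\tau^2)$ by (A.11).

Replacing $v_a$ by $\hat v_a$ changes the second statistic by
$$\sum_aw_{aj}^{(4)}\{-6(\hat v_a-v_a)(r_a^2-v_a)+3(\hat v_a-v_a)^2\}.$$
By the Cauchy–Schwarz inequality, this has expected absolute value $O(\tau)$ provided that $E|\hat v-v|^2\le C$.

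To check this condition, put $\varepsilon_j=\{y'A_j(t^0)y-\psi_j\}/t_j^0$ and $(J_0)_{ij}=\operatorname{tr}(\Pi_0E_i\Pi_0E_j)$. The vector $\hat v-v$ is the diagonal of $\sum_j\varepsilon_j\Pi_0E_j\Pi_0$, so $|\hat v-v|^2\le\varepsilon'J_0\varepsilon$. By (3), $x'\varepsilon$ is a centred quadratic form in $\zeta$ whose matrix has squared norm $x'J_0^{-1}x$. Hence $\operatorname{cov}(\varepsilon)\preceq CJ_0^{-1}$, and $E(\varepsilon'J_0\varepsilon)\le C$.

Since $\hat\psi\in T$ and $|\hat\delta_j|\le W$, we conclude that
$$E|\hat\gamma-\gamma|^2\le C(\rho+\tau)^2,\qquad E|\hat\kappa-\kappa|\le C(\rho+\tau).$$

The function $\omega(t,\gamma,\kappa)$ is the sum of a linear form in $\kappa$ and a quadratic form in $\gamma$. By (A.5) and (A.6), its coefficients and their first derivatives are $O(g\rho^2)$ on $\mathcal B$; for the term $q_j'K(k\circ l_j)$ we also use (A.7). Therefore
$$|\omega(\hat\psi,\hat\gamma,\hat\kappa)-\omega|\le Cg\rho^2\big(W+|\hat\kappa-\kappa|+|\hat\gamma-\gamma|+|\hat\gamma-\gamma|^2\big).$$
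Taking expectations and using (5) proves the first assertion.

Now assume (r.4). REML minimizes $|Q_j|$ over a class that contains the forms (7), so (A.10) gives $\rho=O(m^{-1/2})$. Also $\pi_{aa}^2\ge c_0$ for every $a$. By the Schur product theorem, the $d$th entrywise power of $\Pi_0$ has eigenvalues at least $c_0^{d/2}$ for $d=3,4$. Hence $G_dG_d'\succeq c_0^d\operatorname{diag}(m_j)$, and $\tau=O(m^{-1/2})$. ∎

### *Proof of Result 4*

Normalize and rescale the function
$$x\longmapsto\sum_{a=-1}^{1}\left\{\frac{\sin(x+a\pi/2)}{x+a\pi/2}\right\}^{10}$$
to obtain a symmetric density $f$ with variance one. This density lies between two positive multiples of $(1+|x|)^{-10}$, and its characteristic function $\phi$ has compact support.

Let $\chi$ be smooth, even and compactly supported, with $\chi=1$ on the support of $\phi$. Let $b_\varepsilon$ have Fourier transform $\chi(z)(e^{\varepsilon z^4}-1)$. For $|\varepsilon|\le1$, integration by parts gives $|b_\varepsilon(x)|\le C|\varepsilon|(1+|x|)^{-10}$. Hence $|f*b_\varepsilon|\le f/2$ when $|\varepsilon|$ is small.

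It follows that $f+f*b_\varepsilon$ is a symmetric density with characteristic function $\phi(z)e^{\varepsilon z^4}$. It has variance one and a finite eighth moment, and its kurtosis exceeds that of $f$ by $24\varepsilon$.

Fix a small $\varepsilon>0$. In the first specification, all effects have characteristic function $\phi$. In the second, the $v_i$ and $v_i^*$ have $\phi(z)e^{\varepsilon z^4}$, and the $e_i$ have $\phi(z)e^{-2\varepsilon z^4}$. Under both specifications the $y_i$ are independent. Their characteristic function is $\phi(z)^3$ for $i\le n$ and $\phi(2^{1/4}z)\phi(z)$ for $i>n$. Thus $y$ has the same distribution under both.

Let $S_1$ and $S_2$ be the averages of $y_i^2$ over the two halves of the sample. The forms (3) do not depend on $t$, and they equal
$$\frac{S_1-S_2}{2-\sqrt2}\qquad\text{and}\qquad\frac{2S_2-\sqrt2\,S_1}{2-\sqrt2}.$$
So $\rho^2$ is of order $n^{-1}$. The terms $g$ and $g_3$ are the same under both specifications, and $g_5=0$. The kurtoses of the two components change by $24\varepsilon$ and $-48\varepsilon$. This leaves each $q_i'Kq_j$ unchanged, because the changes cancel within every observation.

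The vectors $k$, $l_1$ and $l_2$ are supported on $(v_1,v_1^*,e_1)$, where
$$k=\tfrac13(1,1,-2)',\qquad l_1=-l_2=\tfrac29(1,1,1)'.$$
On these coordinates, every entry of $q_1-q_2$ equals $(1+\sqrt2)/\{(2-\sqrt2)n\}$. The change in $g_4$ is therefore
$$-\frac{64(1+\sqrt2)}{3(2-\sqrt2)}\,\frac{\varepsilon}{n}.$$
Result 1 gives the stated difference in MSPE. Any estimator has the same expectation under both specifications, which proves the last assertion. ∎

### *Proof of Result 5*

The matrix $\Pi_*-\Pi$ is a projection with diagonal entries at most $h$. The Schur product theorem gives
$$\Pi\circ\Pi\succeq\Pi_*\circ\Pi_*-2\,\Pi_*\circ(\Pi_*-\Pi)\succeq\Pi_*\circ\Pi_*-2hI.$$
It is therefore enough to show that $\Pi_*\circ\Pi_*\succeq c_1I$. Equivalently, we must show that $Y=\Pi_*\operatorname{diag}(w)\Pi_*$ satisfies $|Y|^2\ge c_1|w|^2$ for every $w$.

For each effect $a$ we choose two linear combinations $c'y$ whose random parts have only the effect $a$ in common. The corresponding vectors $D(t)^{1/2}Z'c$, say $x_a$ and $z_a$, lie in the range of $\Pi_*$. In the choices below, each has at most four nonzero entries, all of the form $\pm t_j^{1/2}$.

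Since $x_a'Yz_a=w_a(x_a)_a(z_a)_a$, we have $w_a^2\le C\sum Y_{bb'}^2$, where $b$ runs over the support of $x_a$ and $b'$ over that of $z_a$. The required inequality follows if each ordered pair $(b,b')$ is used by a bounded number of effects $a$.

In (a), order the units of each area cyclically. For $v_i$, take $y_{i1}$ and $y_{i2}$. For $e_{ij}$, take $y_{ij}-y_{i,j+1}$ and $y_{ij}$. Each effect lies in the support of at most three of the $x_a$, so the condition holds.

In (b), order the observed cells of every row and column cyclically by their indices. Let $(i,j^+)$ and $(i^+,j)$ be the successors of cell $(i,j)$ in its row and column. We make the following choices.

- For $e_{ij}$, take $y_{ij}-y_{ij^+}$ and $y_{ij}-y_{i^+j}$.
- For $v_i$, choose one cell $(i,j)$ in row $i$, and take $y_{ij^+}$ and $y_{ij}-y_{i^+j}$.
- For $\tilde v_j$, choose one cell $(i,j)$ in column $j$, and take $y_{ij}-y_{ij^+}$ and $y_{i^+j}$.

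Each cell is used for at most three effects. A pair $(b,b')$ that contains $a$ identifies $a$ up to two choices, and a pair that contains an error identifies the cell up to a bounded number of choices. Each of the pairs $(\tilde v_j,v_i)$, $(\tilde v_{j^+},v_i)$ and $(\tilde v_j,v_{i^+})$ identifies the cell.

The only remaining pair is $(\tilde v_{j^+},v_{i^+})$. It identifies the cell when the layout is complete. Otherwise, $j$ is one of at most $n_0$ columns observed in row $i^+$, and $i$ is the predecessor of $i^+$ in that column. This proves the first assertion.

For the second assertion, $V$ has bounded absolute row sums, and its eigenvalues are bounded away from zero and infinity. By Lemma 2, the entries of $V^{-1}X$ are $O(N^{1/p})$ for some $p>2$. The same is true of $Z'V^{-1}X$, because each column of $Z$ has a bounded number of nonzero entries. Also, $\|(X'V^{-1}X)^{-1}\|=O(N^{-1})$. Since
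$$\Pi_*-\Pi=D^{1/2}Z'V^{-1}X(X'V^{-1}X)^{-1}X'V^{-1}ZD^{1/2},$$
we obtain $h=O(N^{2/p-1})\to0$. ∎
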